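\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{array}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\WWW}{\mathcal{W}}

\title{Induced subgraphs of small degeneracy and large tree-width in graphs excluding a biclique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s\ge t\ge 2$. We prove that every graph of sufficiently large tree-width with no $K_{t,s}$ subgraph has an induced subgraph of large tree-width whose edges split into a linear forest and a $(t-1)$-degenerate graph. This subgraph is $(t+1)$-degenerate, which answers a question of Bonnet. The previously known bounds on its degeneracy grew with the tree-width sought.

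We can also arrange that all its subgraphs of at most a prescribed order are $t$-degenerate. It follows that in every hereditary class of girth at least five and unbounded tree-width, the graphs with no induced Petersen graph still have unbounded tree-width. This settles a problem of Alecu, Bonnet, Bureo Villafana and Trotignon.

The proofs rest on a Menger-type theorem for disjoint paths with a sparse union. A construction shows that our bounds on arboricity, clique number and the degeneracy of small subgraphs are exact, and that the bound on degeneracy is within one of the truth.
\end{abstract}

\section{Introduction}

Every graph of large tree-width has a subgraph of maximum degree three and large tree-width, by the grid theorem of Robertson and Seymour~\cite{RS}. For induced subgraphs one must first exclude large complete graphs and complete bipartite graphs, or equivalently exclude some $K_{t,t}$ as a subgraph. Even then the maximum degree cannot be bounded, as was shown by Pohoata~\cite{Pohoata}, Davies~\cite{Davies} and Sintiari and Trotignon~\cite{ST}.

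Hajebi~\cite{Hajebi} proposed degeneracy in its place. He conjectured that a graph of sufficiently large tree-width with no $K_{t,t}$ subgraph has a $2$-degenerate induced subgraph of tree-width at least $w$. Chudnovsky and Trotignon~\cite{CT} showed that this fails, and that no absolute constant can replace $2$. In the other direction, a theorem of K\"uhn and Osthus~\cite{KO} bounds the degeneracy by a function of $w$. Bonnet~\cite{Bonnet} obtained a $2$-connected induced subgraph of large tree-width and average degree close to $2$, but this says nothing about its densest part. He asked whether the degeneracy can be bounded \emph{by a function of $t$ alone}~\cite[Table 1]{Bonnet}.

A second question comes from Alecu, Bonnet, Bureo Villafana and Trotignon~\cite{ABBT}. They proved that every graph $H$ is \emph{essential}: there is a hereditary class of unbounded tree-width whose $H$-free members have bounded tree-width. The class can be taken to be triangle-free if $H$ is. They asked whether this breaks down at girth five: is there a graph $H$ that can be forbidden from every hereditary class of girth at least five without making its tree-width bounded~\cite[Problem 2]{ABBT}? The question is only of interest when $H$ itself has girth at least five.

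This paper answers both questions in the affirmative. We show in Theorem~\ref{thm-main} that, for any $s\ge t\ge2$ and any $n$ and $w$, a graph of sufficiently large tree-width with no $K_{t,s}$ subgraph has an induced subgraph of tree-width at least $w$ in which:
\begin{enumerate}[label=(\alph*)]
\item the edges can be partitioned into a linear forest and a $(t-1)$-degenerate graph, and
\item every induced subgraph on at most $n$ vertices can be built by adding one induced path at a time, each new vertex having at most $t-1$ neighbours on the earlier paths.
\end{enumerate}
Property (a) gives degeneracy at most $t+1$, whatever the values of $s$ and $w$ (Corollary~\ref{cor-degeneracy}). Property (b) shows that at girth five we may forbid any given graph of minimum degree three (Corollary~\ref{cor-girth}). Table~\ref{table-bounds} compares the resulting bounds with those known before, and with the lower bounds of Theorem~\ref{thm-lower}. We leave open whether the optimal degeneracy is $t$ or $t+1$.

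\begin{table}[ht!]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{|m{4.3cm}|m{3.0cm}|m{2.2cm}|m{1.8cm}|}
\hline
\textbf{Parameter} & \textbf{Earlier upper bound} & \textbf{New upper bound} & \textbf{Lower bound}\\
\hline
Degeneracy & grows with $w$ \cite{KO} & $t+1$ & $t$\\
\hline
Degeneracy of subgraphs of order at most $n$ & grows with $w$ \cite{KO} & $t$ & $t$\\
\hline
Arboricity & grows with $w$ \cite{KO} & $t$ & $t$\\
\hline
Clique number & $2t-1$ (trivial) & $t+1$ & $t+1$\\
\hline
\end{tabular}
\caption{What can be required of an induced subgraph of tree-width at least $w$ in a graph of very large tree-width with no $K_{t,t}$ subgraph. Here $n\ge t+2$ is fixed but arbitrary.}
\label{table-bounds}
\end{table}

Our approach has a parallel in the work of Brignall and Cocks~\cite{BC} on minimal classes of unbounded clique-width. They study a window of consecutive columns in a grid through its \emph{veins}, the paths that cross it. Disjoint veins need not induce anything recognisable, but suitably chosen ones induce a prescribed graph, and if few such veins exist then the window can be cut cheaply. They also use Ramsey's theorem to make all pairs of links in the grid behave alike. We use their term `vein' in graphs with no grid structure. Between two sets of vertices we find either a small separator or many veins whose union has properties (a) and (b). Ramsey's theorem then makes these veins pairwise adjacent or pairwise non-adjacent, and each outcome can be turned into the subgraph we want.

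Definitions and the results we quote are collected in Section~\ref{sec-prelim}.

In Section~\ref{sec-veins} we prove the theorem on veins. It uses an edge partition due to Ossona de Mendez, Oum and Wood~\cite{OOW}. It also uses the contraction argument behind the induced Menger theorems of Hendrey, Norin, Steiner and Turcotte~\cite{HNST} and of Gartland, Korhonen and Lokshtanov~\cite{GKL}, which goes back to Korhonen~\cite{Korhonen}. These are joined by a new observation: every obstruction to property (b) uses a short directed cycle in a digraph of bounded out-degree, and the edges involved form a graph of bounded degree.

In Section~\ref{sec-main} we pass from veins to tree-width and answer the two questions. Section~\ref{sec-examples} gives the examples for the lower bounds, and Section~\ref{sec-conclusion} discusses the remaining gap.

\section{Preliminaries}\label{sec-prelim}

\subsection{Graphs -- General}

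Graphs are simple and, except in Section~\ref{sec-examples}, finite. We follow Diestel~\cite{Diestel} for standard notions and results, including tree-width, minors and the theorems of Menger and Ramsey. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and a class is \emph{hereditary} if it is closed under induced subgraphs. The phrase `no $K_{t,s}$ subgraph' refers to all subgraphs, induced or not. Throughout, $s\ge t\ge2$ are integers.

Two disjoint vertex sets, or paths, are \emph{adjacent} if some edge joins them, and \emph{anticomplete} otherwise. A path may have a single vertex, and a \emph{linear forest} is a disjoint union of paths. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. Its \emph{arboricity} is the least number of forests covering its edges. A $d$-degenerate graph has arboricity at most $d$.

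The \emph{$j$-subdivision} of a graph is formed by placing exactly $j$ new vertices on each edge. An \emph{induced minor} is formed by deleting vertices and contracting edges.

The \emph{$k\times k$ wall} is the usual brick pattern. It consists of $k$ disjoint paths, its \emph{rows}, and of edges between consecutive rows, each vertex being on at most one such edge. It is planar, its degrees are $2$ and $3$, and it has the $k\times k$ grid as an induced minor.

\subsection{Stacked graphs and tame graphs}

A graph is \emph{$d$-stacked} if its vertices can be partitioned into sets $Q_1,\dots,Q_m$, each inducing a path, so that every vertex of $Q_i$ has at most $d$ neighbours in $Q_1\cup\dots\cup Q_{i-1}$. A graph is \emph{$(d,n)$-tame} if
\begin{enumerate}[label=(T\arabic*)]
\item its edges can be partitioned into a linear forest and a $d$-degenerate graph, and
\item each of its induced subgraphs on at most $n$ vertices is $d$-stacked.
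\end{enumerate}

\begin{prop}\label{prop-basic}
Both properties pass to induced subgraphs. Moreover:
\begin{enumerate}[label=(\alph*)]
\item a $d$-stacked graph is $(d+1)$-degenerate, and is $(d,n)$-tame for every $n$;
\item a $(d,n)$-tame graph is $(d+2)$-degenerate and has arboricity at most $d+1$.
\end{enumerate}
\end{prop}
\begin{proof}
If vertices are deleted from a $d$-stacked graph, replace each $Q_i$ by the components of what remains of it. These are pairwise anticomplete paths, so the result is $d$-stacked. Tameness is clearly inherited.

An end of the last path of a $d$-stacked graph has degree at most $d+1$. Applying this to every induced subgraph gives the degeneracy in (a). Once the edges of the paths are deleted, each vertex has at most $d$ earlier neighbours, which gives (T1), and (T2) follows from the first paragraph. Part (b) is immediate from (T1).
\end{proof}

\subsection{Unavoidable configurations}

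For a positive integer $\rho$, call $G$ \emph{$\rho$-thin} if $G$ is $\rho$-degenerate and so is every graph whose $1$-subdivision is a subgraph of $G$. Subgraphs of $\rho$-thin graphs are $\rho$-thin. Dvo\v{r}\'ak proved that the graphs with no $K_{s,s}$ subgraph and no induced subdivision of a fixed graph form a class of bounded expansion. We need only the following part of this.

\begin{thm}[Dvo\v{r}\'ak~\cite{Dvorak}]\label{thm-dvorak}
For every graph $H$ and every $s$ there exists $\rho$ such that each graph with no $K_{s,s}$ subgraph and no induced subdivision of $H$ is $\rho$-thin.
\end{thm}

The next result is due to Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl. We quote it in the form given by Bonnet.

\begin{thm}[\cite{AACHS,Bonnet}]\label{thm-topological}
For all $k$ and $m$ there exists $W$ such that each graph of tree-width at least $W$ has the $k\times k$ grid as an induced minor or a subdivision of $K_m$ as a subgraph.
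\end{thm}

\begin{thm}[Aboulker, Adler, Kim, Sintiari and Trotignon~{\cite[Lemma 3.6]{AAKST}}; see also~\cite{Bonnet}]\label{thm-wall}
For every $k$ there exists $k'$ such that each graph with the $k'\times k'$ grid as an induced minor has an induced subgraph that is a subdivision of the $k\times k$ wall, or the line graph of such a subdivision.
\end{thm}

An \emph{$(m,\ell)$-constellation} in $G$ consists of an independent set $A$ of $m$ vertices and $\ell$ pairwise anticomplete induced paths in $G-A$, such that every vertex of $A$ has a neighbour on every one of the paths.

\begin{thm}[Chudnovsky, Hajebi and Spirkl~\cite{CHS}]\label{thm-constellation}
For all $k$, $m$ and $\ell$ there exists $r$ such that each graph with $K_{r,r}$ as an induced minor has the $k\times k$ wall as an induced minor or contains an $(m,\ell)$-constellation.
\end{thm}

\section{Veins with a tame union}\label{sec-veins}

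Given $S,T\subseteq V(G)$, a \emph{vein} from $S$ to $T$ is a path whose first vertex is in $S$ and whose last vertex is in $T$. For a set $\PPP$ of veins we write $V(\PPP)$ and $E(\PPP)$ for the vertices and edges of its members.

This section shows that, in a thin graph, any large set of disjoint veins can be exchanged for a proportional number whose vertices induce a tame graph (Theorem~\ref{thm-veins}). We first find a set of edges of bounded degree that is responsible for every failure of tameness. We then reroute the veins so that these edges occur only along them.

\subsection{An edge partition}

The first lemma is essentially due to Ossona de Mendez, Oum and Wood~\cite{OOW}. We include its short proof.

\begin{lemma}\label{lem-partition}
Let $G$ be $\rho$-thin with no $K_{t,s}$ subgraph, and put $\Delta=2\rho(1+\rho+s2^\rho)$. Then $E(G)$ can be partitioned into sets $B$ and $D$ so that $B$ has maximum degree at most $\Delta$, and $D$ has an acyclic orientation with all out-degrees at most $t-1$.
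\end{lemma}
\begin{proof}
We claim that every non-empty subgraph $G'$ of $G$ has a vertex of degree at most $t-1$, or an edge whose ends both have degree at most $\Delta$, where degrees are taken in $G'$. Suppose not. Let $A$ be the set of vertices of degree greater than $\Delta$, and let $Z=V(G')\setminus A$. Each vertex of $Z$ has at least $t$ neighbours, all in $A$. In particular $A\ne\emptyset$.

Take a maximal set $Z_1\subseteq Z$ whose vertices can be assigned distinct pairs of their own neighbours. These pairs are the edges of a graph $J$ on $A$ whose $1$-subdivision is a subgraph of $G$. So $J$ is $\rho$-degenerate. It therefore has at most $\rho|A|$ edges and at most $2^\rho|A|$ non-empty cliques.

By maximality, the neighbourhood of each vertex of $Z\setminus Z_1$ is a clique of $J$, and so contains a clique of size $t$. Any $t$ vertices have fewer than $s$ common neighbours, so $|Z\setminus Z_1|\le s2^\rho|A|$. As $|Z_1|\le\rho|A|$, we obtain
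\[
\Delta|A|<2|E(G')|\le 2\rho|V(G')|\le 2\rho(1+\rho+s2^\rho)|A|=\Delta|A|.
\]
This contradiction proves the claim.

Now dismantle $G$ by repeating one of the following steps, with degrees taken in the current graph:
\begin{enumerate}[label=(\roman*)]
\item delete a vertex of degree at most $t-1$, and put its remaining edges in $D$, directed away from it;
\item delete an edge whose ends both have degree at most $\Delta$, and put it in $B$.
\end{enumerate}
Every arc of $D$ points to a vertex that is deleted later than its tail, so the orientation is as required. When a vertex first loses an edge to $B$ it has at most $\Delta$ edges left, so it is on at most $\Delta$ edges of $B$.
\end{proof}

\subsection{Short directed cycles}

If the edges of $B$ inside a vertex set form a linear forest, then that set induces a graph satisfying (T1). To obtain (T2) as well we enlarge $B$.

\begin{lemma}\label{lem-enlarge}
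Let $G$ and $\Delta$ be as in Lemma~\ref{lem-partition}, and let $n\ge1$. There is a set $B^*\subseteq E(G)$ of maximum degree at most $(t-1+\Delta)^{n+1}$ with the following property. If $X\subseteq V(G)$, and the edges of $B^*$ with both ends in $X$ form a linear forest, then $G[X]$ is $(t-1,n)$-tame.
\end{lemma}
\begin{proof}
Take $B$ and $D$ from Lemma~\ref{lem-partition}. Form a digraph $\vec G$ on $V(G)$ from the arcs of $D$ together with both orientations of each edge of $B$. Its out-degrees are at most $p=t-1+\Delta$.

Let $B^*$ consist of the edges $uv$ of $G$ such that each of $u$ and $v$ can be reached from the other in $\vec G$ along at most $n$ arcs. Then $B\subseteq B^*$. At most $p+p^2+\dots+p^n\le p^{n+1}$ other vertices can be reached from any vertex along at most $n$ arcs, which gives the bound on the degree.

Let $X$ be as in the statement. The edges of $G[X]$ outside $B^*$ belong to $D$, so they form a $(t-1)$-degenerate graph. This proves (T1).

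For (T2), let $Y\subseteq X$ with $|Y|\le n$. List the strong components of $\vec G[Y]$ as $Q_1,\dots,Q_m$, in such a way that every arc between different components goes from the later one to the earlier one. Since $|Q_i|\le n$, every edge of $G[Q_i]$ belongs to $B^*$. Hence $G[Q_i]$ is a connected subgraph of a linear forest, that is, a path.

An edge between $Q_i$ and $Q_j$, where $j<i$, is not in $B$, since the ends of an edge of $B$ lie in the same strong component. It is therefore an arc of $D$ with its tail in $Q_i$. So each vertex of $Q_i$ has at most $t-1$ neighbours in $Q_1\cup\dots\cup Q_{i-1}$, and $G[Y]$ is $(t-1)$-stacked.
\end{proof}

\subsection{Rerouting the veins}

The following argument is adapted from~\cite{HNST,GKL}. Only the chosen set of edges needs to have bounded degree, and not the whole graph.

\begin{lemma}\label{lem-reroute}
Let $B^*\subseteq E(G)$ have maximum degree at most $\Delta^*$, and put $q=2(\Delta^*+2)^2$. If $G$ has $2^qk$ disjoint veins from $S$ to $T$, then it has a set $\PPP$ of $k$ disjoint veins from $S$ to $T$ such that every edge of $B^*$ with both ends in $V(\PPP)$ belongs to $E(\PPP)$.
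\end{lemma}
\begin{proof}
Let $\PPP_0$ be the given veins, and let $K$ be the graph on $V(G)$ with edge set $B^*\cup E(\PPP_0)$. Its maximum degree is at most $\Delta^*+2$. So each edge of $K$ meets, or is joined by an edge of $K$ to, fewer than $q$ other edges. By greedy colouring we can partition $B^*\setminus E(\PPP_0)$ into sets $M_1,\dots,M_q$, each an induced matching of $K$.

Put $E_i=E(\PPP_0)\cup M_1\cup\dots\cup M_i$. For $i=0,\dots,q$ we find a set $\PPP_i$ of at least $2^{q-i}k$ disjoint veins from $S$ to $T$ such that
\begin{equation}\label{eq-invariant}
E(\PPP_i)\text{ is exactly the set of edges of }E_i\text{ with both ends in }V(\PPP_i).
\end{equation}
Any $k$ members of $\PPP_q$ then prove the lemma. The condition holds for $\PPP_0$, so suppose that $i\ge1$ and that we have $\PPP_{i-1}$.

Let $S'$ and $T'$ be the sets of first and last vertices of the veins in $\PPP_{i-1}$. Let $J$ be the graph on $V(\PPP_{i-1})$ formed by the edges of $E_i$ within this set. By~\eqref{eq-invariant}, each edge of $J$ is in $E(\PPP_{i-1})$ or in $M_i$.

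Contract the edges of $J$ that lie in $M_i$. A set of $z$ vertices separating the images of $S'$ and $T'$ in the contracted graph has a preimage of at most $2z$ vertices, and this preimage meets every member of $\PPP_{i-1}$. By Menger's theorem the contracted graph has at least $|\PPP_{i-1}|/2$ disjoint paths between these images. The preimage of each such path induces a connected subgraph of $J$ meeting both $S'$ and $T'$. Choose in it a shortest vein from $S'$ to $T'$, and let $\PPP_i$ be the set of veins chosen. They are disjoint, they are induced paths of $J$, and they go from $S$ to $T$.

To verify~\eqref{eq-invariant}, let $e$ be an edge of $J$ with both ends in $V(\PPP_i)$. We must show that $e\in E(\PPP_i)$.

If $e\in M_i$, then its ends were contracted to one vertex, so they lie on the same member of $\PPP_i$. That vein is induced in $J$ and hence contains $e$.

Otherwise $e\in E(\PPP_{i-1})$. As $M_i$ is an induced matching of $K$, some end $u$ of $e$ is on no edge of $M_i$. The edges of $J$ at $u$ are then just those of its old vein. Let $P$ be the new vein through $u$. If $u$ is an interior vertex of $P$, then $P$ uses both edges of $J$ at $u$, and one of them is $e$. If $u$ is an end of $P$, then $u\in S'\cup T'$, so $u$ is an end of its old vein and $e$ is its only edge in $J$. The old vein has an edge, so $u\notin S'\cap T'$. Thus $P$ has an edge at $u$, which must be $e$.
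\end{proof}

Combining Lemmas~\ref{lem-enlarge} and~\ref{lem-reroute} gives the result of this section.

\begin{thm}\label{thm-veins}
For all $s\ge t\ge2$ and all $\rho$ and $n$ there exists $c$ with the following property. Let $G$ be $\rho$-thin with no $K_{t,s}$ subgraph, let $S,T\subseteq V(G)$, and let $k\ge1$. Then either
\begin{enumerate}[label=(\alph*)]
\item some set of fewer than $ck$ vertices meets every vein from $S$ to $T$, or
\item there is a set $\PPP$ of $k$ disjoint veins from $S$ to $T$ such that $G[V(\PPP)]$ is $(t-1,n)$-tame.
\end{enumerate}
\end{thm}
\begin{proof}
Take $B^*$ from Lemma~\ref{lem-enlarge}, put $\Delta^*=(t-1+\Delta)^{n+1}$, and let $c=2^q$ with $q$ as in Lemma~\ref{lem-reroute}. If (a) fails, then Menger's theorem gives $ck$ disjoint veins, and we take $\PPP$ from Lemma~\ref{lem-reroute}. The edges of $B^*$ within $V(\PPP)$ lie on the members of $\PPP$, so they form a linear forest. Now (b) follows from Lemma~\ref{lem-enlarge}.
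\end{proof}

\section{Tame induced subgraphs of large tree-width}\label{sec-main}

If many of the veins in Theorem~\ref{thm-veins} are pairwise adjacent, then their union has a large complete minor and is the subgraph we seek. This section shows that we may assume this happens for some choice of $S$ and $T$. We begin with three situations in which the subgraph can be found directly.

\subsection{Three configurations containing a stacked subgraph}

For $w\ge2$, let $H_w$ be the $2$-subdivision of $K_{w+1}$.

\begin{lemma}\label{lem-three}
For all $s\ge t\ge2$ and $w\ge2$ there exists $k$ with the following property. Let $G$ have no $K_{t,s}$ subgraph, and suppose that $G$ contains one of:
\begin{enumerate}[label=(\alph*)]
\item a subdivision of $H_w$ as an induced subgraph;
\item the $k\times k$ grid as an induced minor;
\item $K_{k,k}$ as an induced minor.
\end{enumerate}
Then $G$ has a $(t-1)$-stacked induced subgraph of tree-width at least $w$.
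\end{lemma}
\begin{proof}
(a) List the $w+1$ original vertices of $K_{w+1}$ first, each as a path of its own, and then the interiors of the subdivided edges. Each interior has at least two vertices, so none of its vertices is adjacent to two original vertices. The subdivision is therefore $1$-stacked. It has a $K_{w+1}$ minor, and so has tree-width at least $w$.

(b) By Theorem~\ref{thm-wall} we may assume that $G$ has an induced subgraph equal to $U$ or to its line graph $L(U)$, where $U$ is a subdivision of a wall as large as we wish.

The graph $U$ is $1$-stacked. To see this, list the first row, then the non-empty interiors of the paths joining it to the second row, then the second row, and so on.

In the case of $L(U)$, fix a wall $U_0$ of tree-width at least $w$ with a vertex of degree three. The $3$-subdivision of $U_0$ is planar with maximum degree three, so $U$ has a subdivision $U'$ of it as a subgraph. Then $L(U')$ is an induced subgraph of $G$. The vertices of degree three in $U'$ give pairwise anticomplete triangles in $L(U')$. List each triangle as a single vertex followed by a path on two vertices. What remains of $L(U')$ is a union of pairwise anticomplete paths, each on at least two vertices, and each of their vertices has at most one neighbour in the triangles. Listing these paths last shows that $L(U')$ is $1$-stacked. Contracting the triangles gives a subdivision of $U_0$, so the tree-width is at least $w$.

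(c) By Theorem~\ref{thm-constellation} and part (b), we may assume that $G$ contains a $(w,\ell)$-constellation with $\ell=w+s\binom{w}{t}$. Let $A$ be its independent set. Any $t$ vertices of $A$ have fewer than $s$ common neighbours. So at least $w$ of the paths contain no vertex with $t$ or more neighbours in $A$. Listing the vertices of $A$ and then these $w$ paths exhibits a $(t-1)$-stacked induced subgraph. It has a $K_{w,w}$ minor, and so has tree-width at least $w$.
\end{proof}

\subsection{When the veins are anticomplete}

If $x$ and $y$ are non-adjacent, an \emph{$xy$-connector} is the interior of an induced path from $x$ to $y$. The next lemma says that many anticomplete connectors for every pair of vertices lead back to Lemma~\ref{lem-three}. Selection arguments of this kind are familiar in work on induced subgraphs and tree-width; see for example~\cite{AACHS,CCFL}.

\begin{lemma}\label{lem-connectors}
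For all $r\ge1$ and $h\ge3$ there exist $a$ and $b$ with the following property. Suppose that $G$ has no $K_{r,r}$ induced minor, and that $A$ is an independent set of $a$ vertices. For each pair $\{x,y\}\subseteq A$, let $\QQQ_{xy}$ be a set of $b$ pairwise anticomplete $xy$-connectors in $G-A$. Suppose that all these connectors, over all pairs, are disjoint. Then $G$ contains an induced subdivision of every graph on $h$ vertices.
\end{lemma}
\begin{proof}
Put $a=rh^3$, and let $b$ be large in terms of $a$ and $r$.

For any $r$ vertices of $A$, fewer than $r$ members of $\QQQ_{xy}$ are adjacent to all of them, since otherwise $G$ has a $K_{r,r}$ induced minor. By discarding at most $r2^a$ connectors from each set, we may assume that every connector is adjacent to fewer than $r$ vertices of $A$, and that all the sets have size $b'=b-r2^a$.

Take two of the sets, and form the bipartite graph recording which connectors of one are adjacent to which connectors of the other. Each set consists of pairwise anticomplete paths, so a $K_{r,r}$ subgraph of this bipartite graph would give a $K_{r,r}$ induced minor of $G$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, the bipartite graph therefore has fewer than $(b')^2/a^4$ edges when $b$ is large enough.

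Choose one connector $Q_{xy}$ from each set, uniformly and independently. There are fewer than $a^4$ pairs of sets, so with positive probability the chosen connectors are pairwise anticomplete. Fix such a choice.

Call a triple $\{x,y,z\}\subseteq A$ \emph{bad} if, for some naming of its vertices, $z$ is adjacent to $Q_{xy}$. There are at most $r\binom a2$ bad triples. A uniformly random set of $h$ vertices of $A$ contains a given triple with probability at most $(h/a)^3$. The expected number of bad triples in it is at most $rh^3/(2a)<1$, so some $A'\subseteq A$ of size $h$ contains none.

Given a graph $H$ with vertex set $A'$, the set $A'$ and the connectors $Q_{xy}$ for $xy\in E(H)$ together induce a subdivision of $H$.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{thm}\label{thm-main}
For all $s\ge t\ge2$ and all $n$ and $w$ there exists $W$ such that every graph of tree-width at least $W$ with no $K_{t,s}$ subgraph has a $(t-1,n)$-tame induced subgraph of tree-width at least $w$.
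\end{thm}
\begin{proof}
We may assume that $w\ge2$. Choose constants in the following order.
\begin{enumerate}[label=(\roman*)]
\item Take $k$ from Lemma~\ref{lem-three}, and $\rho$ from Theorem~\ref{thm-dvorak} applied to $H_w$ and $s$.
\item Take $c$ from Theorem~\ref{thm-veins}.
\item Take $a$ and $b$ from Lemma~\ref{lem-connectors} with $r=k$ and $h=|V(H_w)|$.
\item By Ramsey's theorem, take $R$ so that every graph on $R$ vertices has a clique of size $w+1$ or an independent set of size $b$.
\item Take $m\ge a+cR\binom a2$ so that every graph on $m$ vertices has a clique of size $t+s$ or an independent set of size $a$.
\item Take $W$ from Theorem~\ref{thm-topological} applied to $k$ and $m$.
\end{enumerate}

Let $G$ have tree-width at least $W$ and no $K_{t,s}$ subgraph. By Lemma~\ref{lem-three} and Proposition~\ref{prop-basic}(a), we are done if $G$ contains any of the three configurations in that lemma. So assume that it contains none. Then $G$ is $\rho$-thin by Theorem~\ref{thm-dvorak}, and has a subdivision of $K_m$ as a subgraph by Theorem~\ref{thm-topological}.

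As $G$ has no clique of size $t+s$, some $a$ of the branch vertices of this subdivision form an independent set $A$. Allocate to each pair $\{x,y\}\subseteq A$ its own set of $cR$ branch vertices outside $A$. For each vertex $z$ allocated to the pair, the subdivided edges $xz$ and $zy$ form a path from $x$ to $y$. Let $G_{xy}$ be the subgraph of $G$ induced by the interiors of these $cR$ paths. The graphs $G_{xy}$ are pairwise disjoint and avoid $A$.

Fix a pair $\{x,y\}$, and let $S$ and $T$ be the sets of neighbours of $x$ and of $y$ in $G_{xy}$. The interiors are $cR$ disjoint veins from $S$ to $T$, so no set of fewer than $cR$ vertices meets all such veins. By Theorem~\ref{thm-veins} applied to $G_{xy}$, there is a set $\PPP_{xy}$ of $R$ disjoint veins from $S$ to $T$ in $G_{xy}$ whose vertices induce a $(t-1,n)$-tame graph.

If $w+1$ members of some $\PPP_{xy}$ are pairwise adjacent, then this tame graph has a $K_{w+1}$ minor. Its tree-width is then at least $w$, and we are done.

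Otherwise, by the choice of $R$, every $\PPP_{xy}$ has $b$ pairwise anticomplete members. The vertex set of each contains an $xy$-connector, namely the interior of a shortest path from $x$ to $y$ through that set. Since $G$ has no $K_{k,k}$ induced minor, Lemma~\ref{lem-connectors} gives an induced subdivision of $H_w$ in $G$, contrary to our assumption.
\end{proof}

The first corollary answers Bonnet's question, including its requirement that the subgraph be $2$-connected.

\begin{cor}\label{cor-degeneracy}
Let $s\ge t\ge2$, and let $n$ and $w\ge2$ be given. Every graph of sufficiently large tree-width with no $K_{t,s}$ subgraph has a $2$-connected induced subgraph $G'$ of tree-width at least $w$ such that:
\begin{enumerate}[label=(\alph*)]
\item $G'$ is $(t+1)$-degenerate and has arboricity at most $t$;
\item every subgraph of $G'$ on at most $n$ vertices is $t$-degenerate;
\item $G'$ has clique number at most $t+1$.
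\end{enumerate}
\end{cor}
\begin{proof}
We may assume that $n\ge t+2$. Take the subgraph given by Theorem~\ref{thm-main}, and let $G'$ be a block of it of largest tree-width. Then $G'$ is a $2$-connected induced subgraph of tree-width at least $w$, and it is $(t-1,n)$-tame. Parts (a) and (b) follow from Proposition~\ref{prop-basic}. Part (c) follows from (b), as $K_{t+2}$ is not $t$-degenerate.
\end{proof}

\begin{cor}\label{cor-avoid}
Let $\CCC$ be a hereditary class of unbounded tree-width whose members have no $K_{t,s}$ subgraph. If $H$ is not $(t-1)$-stacked, then the $H$-free graphs in $\CCC$ have unbounded tree-width.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm-main} with $n=|V(H)|$. By (T2), the subgraphs it produces are $H$-free.
\end{proof}

The case $t=s=2$ settles~\cite[Problem 2]{ABBT}.

\begin{cor}\label{cor-girth}
Let $H$ be the Petersen graph, or any other graph of minimum degree at least three, or the $1$-subdivision of $K_5$. In every hereditary class of girth at least five and unbounded tree-width, the $H$-free graphs have unbounded tree-width.
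\end{cor}
\begin{proof}
Graphs of girth at least five have no $K_{2,2}$ subgraph, so it is enough to check that $H$ is not $1$-stacked. For graphs of minimum degree at least three this follows from Proposition~\ref{prop-basic}(a).

Suppose that the $1$-subdivision of $K_5$ were $1$-stacked. Each vertex of its last path has degree at most three, and so is a subdividing vertex. These vertices are pairwise non-adjacent, so the last path is a single vertex with two earlier neighbours, a contradiction.
\end{proof}

\section{Examples attaining the bounds}\label{sec-examples}

We now show that the bounds in Corollary~\ref{cor-degeneracy} cannot be lowered, apart possibly from the degeneracy by one, even when $s=t$. The examples are layered wheels in the sense of~\cite{ABBT}, and are a modification of the construction there. The point of the modification is to force a clique of size $t+1$ without creating a $K_{t,t}$ subgraph. As in~\cite{BC}, the mechanism is recurrence: the configuration to be forced is repeated so often that a subgraph can avoid it only by having small cuts everywhere.

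\subsection{Layered wheels}

Let $\Theta$ be an infinite plane rooted tree in which every node has finitely many children, and at least two. Write $L_i$ for the set of nodes at depth $i$, its \emph{$i$-th layer}. Consider a graph on the nodes of $\Theta$ in which each layer induces a path, in left-to-right order, and every other edge joins a node to one of its ancestors. Suppose that there is an integer $d$ such that, for every node $v$, at most $d$ proper ancestors of $v$ have a neighbour in the subtree rooted at $v$.

In the terminology of~\cite{ABBT}, such a graph is a \emph{neat, upward-restricted layered wheel}.

\begin{thm}[{\cite[Theorem 1.6]{ABBT}}]\label{thm-wheel}
Let $\FFF$ be a family of finite induced subgraphs of a neat, upward-restricted layered wheel. Suppose there is an integer $h$ such that, for every $G\in\FFF$ and every node $v$, some infinite downward path of $\Theta$ starting at $v$ contains at most $h$ vertices of $G$. Then $\FFF$ has bounded tree-width.
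\end{thm}

\subsection{The construction}

Fix $t\ge2$, and put $d=t-1$ and $p=t^2$. We build $\Theta$ from the root downwards. Each node $v$ receives a letter, $0$ or $1$, and a set $A(v)$ of at most $d$ proper ancestors. The root has letter $0$ and the empty set.

Given a node $v$, let $\AAA(v)$ consist of the sets $\emptyset$ and $A(v)$, together with $A(v)\cup\{v\}$ if $v$ has letter $1$ and $|A(v)|<d$. For each $A\in\AAA(v)$, give $v$ a \emph{block} of $4p$ consecutive children. Their letters spell the word $(0011)^p$, and each child $u$ in the block has $A(u)=A$.

Define $\Omega_t$ by making each layer a path and joining every node $u$ with letter $1$ to all of $A(u)$. If $u$ is a child of $v$ then $A(u)\subseteq A(v)\cup\{v\}$. So every proper ancestor of $v$ with a neighbour in the subtree rooted at $v$ lies in $A(v)$, and $\Omega_t$ is a neat, upward-restricted layered wheel. Let $\WWW_t$ be the class of its finite induced subgraphs.

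\begin{lemma}\label{lem-example}
The class $\WWW_t$ has unbounded tree-width, and its members have no $K_{t,t}$ subgraph.
\end{lemma}
\begin{proof}
Let $1\le i<j$. The layer $L_i$ has a node $v$ with letter $1$ and $A(v)=\emptyset$. Every deeper layer has a block with the set $\{v\}$, so $v$ has a neighbour in $L_j$. Contracting the layers therefore gives arbitrarily large complete minors.

Suppose that $K$ is a $K_{t,t}$ subgraph of $\Omega_t$. Let $L_i$ be the deepest layer that it meets, so that $i\ge1$, and let $u\in V(K)\cap L_i$. The letters along $L_i$ spell a power of $0011$.

If $u$ has letter $0$, then its neighbours in $K$ all lie in $L_i$. So $t=2$, and $K$ contains two neighbours of $u$ in $L_i$. Their other common neighbour in $K$ must lie in an earlier layer, so both have letter $1$. This is impossible, because $101$ is not a factor of a power of $0011$.

Hence every vertex of $K$ in $L_i$ has letter $1$. Now $u$ has exactly one neighbour $u'$ in $L_i$ with letter $1$, and $A(u')=A(u)$. As $u$ has $t=d+1$ neighbours in $K$, we have $|A(u)|=d$, and the side of $K$ opposite $u$ is $A(u)\cup\{u'\}$. In the same way, the side opposite $u'$ is $A(u)\cup\{u\}$. The two sides are not disjoint, a contradiction.
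\end{proof}

Let $F_t$ be the graph formed from $K_d$ and a matching of $p$ edges by adding all edges between them.

\begin{lemma}\label{lem-forced}
The $F_t$-free graphs in $\WWW_t$ have bounded tree-width.
\end{lemma}
\begin{proof}
Let $G$ be a finite $F_t$-free induced subgraph of $\Omega_t$, and let $v$ be a node. We walk down $\Theta$ from $v$. At the current node $u$ we hold a set $A\in\AAA(u)$ that is a clique of $G$, starting with $A=\emptyset$. Consider the block of children of $u$ with the set $A$.
\begin{enumerate}[label=(\roman*)]
\item If some node of the block is not in $G$, move to it and keep $A$.
\item Otherwise $|A|<d$, since if $|A|=d$ then $A$ and the nodes of the block with letter $1$ would induce $F_t$ in $G$. Move to a node $u'$ of the block with letter $1$, and replace $A$ by $A\cup\{u'\}$. This is a clique of $G$ and belongs to $\AAA(u')$.
\end{enumerate}
Step (ii) occurs at most $d$ times, so the resulting infinite path contains at most $d+1$ vertices of $G$. The lemma follows from Theorem~\ref{thm-wheel}.
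\end{proof}

\begin{thm}\label{thm-lower}
For every $t\ge2$, the class $\WWW_t$ is hereditary, has unbounded tree-width and excludes $K_{t,t}$ as a subgraph. Every member of it of sufficiently large tree-width contains $K_{t+1}$ and has arboricity at least $t$. In particular, such a member has a subgraph on $t+1$ vertices that is not $(t-1)$-degenerate.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem-example} and~\ref{lem-forced}, we need only examine $F_t$. It contains $K_{d+2}=K_{t+1}$. It has $d+2p$ vertices and at least $2pd+p$ edges, whereas $d$ forests on its vertices cover at most $2pd+d(d-1)$ edges. Since $p>d(d-1)$, its arboricity is at least $d+1=t$.
\end{proof}

\section{Concluding remarks}\label{sec-conclusion}

Corollary~\ref{cor-degeneracy} and Theorem~\ref{thm-lower} show that the correct replacement for the constant $2$ in Hajebi's conjecture is either $t$ or $t+1$, where $t$ is the smaller side of the excluded biclique. By Corollary~\ref{cor-degeneracy}(b), no finite list of graphs of minimum degree $t+1$ can be unavoidable. We expect that the smaller value is the right one.

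\begin{conj}
For all $s\ge t\ge2$ and all $w$, every graph of sufficiently large tree-width with no $K_{t,s}$ subgraph has a $t$-degenerate induced subgraph of tree-width at least $w$.
\end{conj}

For $t=s=2$ this says that Hajebi's original conjecture holds for graphs with no cycle of length four as a subgraph. By the proof of Theorem~\ref{thm-main}, it would be enough to obtain $t$-degenerate unions of veins in Theorem~\ref{thm-veins}, with any function of $k$ in place of $ck$. Our argument stops short of this because edges on long directed cycles, unlike those on short ones, need not form a graph of bounded degree.

Corollary~\ref{cor-avoid} shows that a graph must be $1$-stacked if it is essential to some hereditary class of girth at least five. It would be interesting to determine exactly which graphs are essential in this setting.

\end{document}
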